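# Infinite statistics in four dimensions, and the net generated by local energy–momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a local net on four-dimensional Minkowski space that satisfies Haag duality, the Bisognano–Wichmann property, nuclearity and the split property, and has a continuum of irreducible DHR sectors with infinite statistics. These sectors are translation covariant and satisfy the spectrum condition, but they are not Lorentz covariant. The Doplicher–Roberts field net of this split net is not split. We also solve Doplicher's problem on local energy–momentum without any hypothesis on sectors: in every split net satisfying the standard axioms, the canonical local implementers of the translations generate, up to duality, the fixed points of the full internal symmetry group.

## 1. Introduction

Carpi and Conti [CC01, CC05] classify the subsystems of a split net with no nontrivial Doplicher–Haag–Roberts (DHR) sectors. To apply this to the field net of an observable net, they assume that there are countably many sectors, all with finite statistics, and that the field net is split. Their work leaves three older questions unanswered.

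**1. Does infinite statistics occur in four dimensions?** The DHR classification [DHR] allows para-Bose, para-Fermi and infinite statistics. The last is excluded for sectors of massive particles [Fr81, BF82]. It occurs for chiral nets on the circle [Fr94, Ca03, LX04]. In four dimensions no example was known; see [CC05, §1] and [Do10, §1].

**2. Does the split property pass from the observables to the Doplicher–Roberts field net?** It does for finite abelian gauge groups [Do82]. Buchholz and D'Antoni [BD95] derive the split property of the fields from phase space conditions on the observables, with additional assumptions on charged sectors and bilocal excitations. They ask whether these assumptions are needed. The question is recorded as open in [DP02, §3] and [CC05, §4].

**3. What does local energy–momentum generate?** Let $\mathcal F$ be a split net and $O\Subset\tilde O$ double cones. There is a canonical normal unital $*$-homomorphism $\Psi_{O,\tilde O}:B(\mathcal H)\to\mathcal F(\tilde O)$ that is the identity on $\mathcal F(O)$ [DL84, BDL86]. The operators $\Psi_{O,\tilde O}(U(x))$ implement the translations locally. They generate a subsystem $\mathcal C$, with dual net $\mathcal C^d(O)=\bigcap_{W\supset O}\mathcal C(W)$, where $W$ runs over wedges.

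Doplicher [Do92] asked when these operators generate the observables. The best known result [CC01, CC05] is $\mathcal C^d=\mathcal F^{G_{\max}}$, where $G_{\max}$ is the group of all unbroken internal symmetries. It assumes that $\mathcal F$ has no nontrivial sectors, of finite or infinite statistics.

We call a net *standard* if it satisfies axioms (i)–(ix) of [CC01], or their graded version, recalled in §2.

**Theorem A.** *There is a standard local net $\mathcal A$ on four-dimensional Minkowski space with the following properties.*

1. *It satisfies the Buchholz–Wichmann nuclearity condition and the split property.*
2. *It has a continuum of inequivalent irreducible DHR representations with infinite statistics. Each is translation covariant, with energy–momentum spectrum in the closed forward cone.*
3. *In its Doplicher–Roberts field net, no inclusion of double cone algebras is split.*

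*There is also such a net with a mass gap, if the spectrum condition in (2) is weakened to positivity of the Hamiltonian.*

**Theorem B.** *Let $\mathcal F$ be any standard split net in four dimensions, local or graded-local. An even Haag-dual covariant subsystem $\mathcal B\subset\mathcal F$ equals $\mathcal F^G$ for a compact group $G\subset G_{\max}$ if and only if it contains $\mathcal C$. In particular,*
$$\mathcal C^d=\mathcal F^{G_{\max}}.$$

Thus the assumptions of Carpi and Conti do not follow from the usual axioms, even with nuclearity. On the other hand, no assumption on sectors is needed for Doplicher's problem. Applied directly to observables, Theorem B says that a standard split local net equals its own $\mathcal C^d$ exactly when it has no nontrivial unbroken internal symmetry.

The infinite statistics sectors of Theorem A are not Lorentz covariant (Remark 3.3). We do not decide whether an irreducible Poincaré covariant DHR sector can have infinite statistics.

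The models are infinite tensor products of gauge invariant free field nets, as in [DP02], with multiplicities $N$ that grow extremely fast. The construction combines two known large $N$ effects.

- A particle of random species is almost indistinguishable from the vacuum in any region with nonempty causal complement. This underlies the resolution of the species problem for entropy bounds [MMR04, Cas08].
- The number of $O(N)$ singlets is bounded independently of $N$, as is familiar from vector models [SY11].

The first effect makes an infinite product of charges localizable. The second keeps the observables nuclear.

## 2. Setting and quoted results

A standard net assigns von Neumann algebras $\mathcal F(O)$ on a separable Hilbert space to double cones. It satisfies isotony, locality, Poincaré covariance, uniqueness of the vacuum $\Omega$, the spectrum condition, the Reeh–Schlieder property, Haag duality, TCP covariance and the Bisognano–Wichmann property. The algebra of any other region is the von Neumann algebra generated by the double cones in it. We write $\omega$ for the vacuum state and $H$ for the Hamiltonian.

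In the graded case [CC05, §2] there is a grading operator $\kappa$, and locality is graded. Duality then says that $\mathcal F(O)'$ is generated by the operators $X_{\rm even}+\kappa X_{\rm odd}$ with $X$ localized in $O'$. In the local case $\kappa=1$.

The net is *split* if there is a type I factor between $\mathcal F(O)$ and $\mathcal F(\tilde O)$ whenever $O\Subset\tilde O$. As usual for the definition of $\Psi_{O,\tilde O}$, we include the requirement that $\Omega$ be cyclic for $\mathcal F(O)'\cap\mathcal F(\tilde O)$. This is automatic for local nets.

A covariant subsystem $\mathcal B$ is *Haag-dual* if $\mathcal B(O)=\bigcap_{W\supset O}\mathcal B(W)$. It is *even* if it commutes with $\kappa$. A *DHR representation* is one that is unitarily equivalent to the vacuum representation on the causal complement of every double cone.

We use the following results.

**(F1) Subsystems** ([Wi83]; [CC01, §2 and Lemma 3.1]; [CC05, §§2–3]). Let $\mathcal B$ be an even Haag-dual covariant subsystem of a standard net $\mathcal F$. Let $e$ project onto $\overline{\mathcal B(\mathbb R^4)\Omega}$. Then $\mathcal B|_{e\mathcal H}$ is standard. If $\mathcal F$ is split, the following also hold.

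- The algebras $\mathcal B(O)$ are properly infinite.
- If $O\Subset\hat O$, each nonzero projection of $\mathcal B(O)$ is the range projection of an isometry in $\mathcal B(\hat O)$.
- The representation of $\mathcal B$ on $\mathcal H$ is a DHR representation.

**(F2) Statistics** [DHR, DR90]. A DHR sector determines representations $\varepsilon^{(n)}$ of the symmetric groups $S_n$. It has finite statistics $d$ when each $\varepsilon^{(n)}$ is a multiple of the permutation representation on $(\mathbb C^d)^{\otimes n}$, possibly twisted by the sign. For a standard net $\mathcal F$ and a compact gauge group $G$, the sector of $\mathcal F^G$ attached to an irreducible representation of $G$ has $d$ equal to its dimension. The Hilbert space of the Doplicher–Roberts field net contains every sector with finite statistics.

**(F3) Nuclearity** [BDF87]. Put $\Theta_{\beta,O}(A)=e^{-\beta H}A\Omega$ for $A\in\mathcal A(O)$. The Buchholz–Wichmann condition requires these maps to be nuclear, with
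$$\|\Theta_{\beta,O}\|_1\le \exp(C_O\beta^{-n})\qquad(0<\beta\le1)\tag{1}$$
for some $n$. It implies the split property.

**(F4) Free fields** [Ar, EO73, Hi88]. The second quantization nets of the massive scalar field, and of the massless fields of integer helicity $\pm k$, are standard. Commutants and modular operators of their local algebras are obtained by second quantization from one-particle real subspaces. Countable direct sums of these one-particle structures therefore give standard nets too. In the massless case the modular groups of double cones act by conformal transformations.

## 3. Sectors with infinite statistics

### 3.1 Dilution

**Lemma 3.1.** *Let $M$ be a von Neumann algebra with separating unit vector $\Omega$, and let $f$ be a unit vector. Let $f^{(i)}$ be $\Omega^{\otimes N}$ with its $i$-th factor replaced by $f$. Then, for the vector states on $M^{\bar\otimes N}$,*
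$$\Big\|\frac1N\sum_{i=1}^N\omega_{f^{(i)}}-\omega_\Omega^{\otimes N}\Big\|\longrightarrow0 .$$

*Proof.* Given $\epsilon>0$, choose $c\in M'$ with $\|c\Omega\|=1$ and $\|f-c\Omega\|<\epsilon$. Put $y=c^*c$, and let $\bar y$ be the average of its $N$ copies. The averaged state is within $2\epsilon$ of $\langle\bar y\Omega^{\otimes N},\,\cdot\,\Omega^{\otimes N}\rangle$. Since $(y-1)\Omega\perp\Omega$,
$$\|(\bar y-1)\Omega^{\otimes N}\|=N^{-1/2}\|(y-1)\Omega\|\to0.\qquad\square$$

### 3.2 The two models

For $k\ge1$, let $\mathcal E_k$ be a free field net with one-particle space $\mathfrak h_k$ and mass $m_k$, chosen as follows.

- In the **massless model**, it is the field of helicities $\pm k$, and $m_k=0$.
- In the **massive model**, it is the scalar field of mass $m_k=k$.

Fix a unit vector $f_k\in\mathfrak h_k$ with spatial momentum supported in $|\mathbf p|\le2^{-k}$. Fix double cones $O_1,O_2,\dots$ such that every double cone contains one of them.

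For an integer $N_k>k$, put $\mathcal F_k=\mathcal E_k^{\otimes N_k}$. It acts on the Fock space $\Gamma_k=\Gamma(\mathfrak h_k\otimes\mathbb C^{N_k})$, with vacuum $\Omega_k$ and vacuum state $\omega_k$. Let $\varphi_k$ be the average of the vector states of $f_k\otimes e_1,\dots,f_k\otimes e_{N_k}$.

The vacuum separates $\mathcal E_k(O_j')$. By Lemma 3.1 we can choose $N_k$ so large that $\|(\varphi_k-\omega_k)|_{\mathcal F_k(O_j')}\|\le2^{-k}$ for all $j\le k$. Then
$$\sum_k\big\|(\varphi_k-\omega_k)|_{\mathcal F_k(O')}\big\|<\infty\qquad\text{for every double cone }O.\tag{2}$$

Let $G_k=O(N_k)$ act on the species index, and put $\mathcal A_k=\mathcal F_k^{G_k}$. Taking infinite tensor products along the vacua, define
$$\mathcal F=\bigotimes_k\mathcal F_k,\qquad G=\prod_kG_k,\qquad\mathcal A=\mathcal F^G=\bigotimes_k\mathcal A_k.$$
The net $\mathcal F$ is standard by (F4). Its subsystem $\mathcal A$ is Haag-dual, because $\bigcap_{W\supset O}\mathcal A(W)\subset\mathcal F(O)^G$. By (F1), $\mathcal A$ is a standard net on $\bigotimes_k\mathcal H_k^0$, where $\mathcal H^0_k=\Gamma_k^{G_k}$.

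In §4 we prove, independently of the present section, that $\mathcal A$ satisfies (1) for *every* choice of the $N_k$. So $\mathcal A$ is split. The same holds if some of the factors are omitted.

### 3.3 The sectors

Averaging over $G_k$ shows that $\mathcal A_k(\mathbb R^4)=G_k'$ on $\Gamma_k$. Hence $\mathcal A_k$ acts irreducibly and inequivalently on $\mathcal H_k^0$ and on
$$\mathcal H_k^1=(\Gamma_k\otimes\mathbb C^{N_k})^{G_k}.$$
The second space carries a sector with statistics $N_k$, by (F2). It contains the unit vector
$$\xi_k=N_k^{-1/2}\sum_i(f_k\otimes e_i)\otimes e_i,$$
which induces the state $\varphi_k$.

Both actions are faithful and normal on $\mathcal A_k(O')$. For $\mathcal H^0_k$ this holds because $\Omega_k$ is separating. Suppose that $A\in\mathcal A_k(O')$ vanishes on $\mathcal H_k^1$. Then it annihilates all one-particle vectors. For a nonzero selfadjoint field operator $\phi$ localized in $O$, we get $\phi A\Omega_k=A\phi\Omega_k=0$. Since $\phi$ has trivial kernel, $A=0$.

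For $S\subset\mathbb N$, form the incomplete tensor product
$$\mathcal H_S=\bigotimes_{k\in S}(\mathcal H_k^1,\xi_k)\otimes\bigotimes_{k\notin S}(\mathcal H_k^0,\Omega_k).$$
The vacuum space of $\mathcal A$ is $\mathcal H_\emptyset$.

**Proposition 3.2.** *The product action on $\mathcal H_S$ extends to an irreducible DHR representation $\pi_S$ of $\mathcal A$. Different sets $S$ give inequivalent representations. Each $\pi_S$ has the covariance and spectral properties stated in Theorem A. If $S$ is infinite, $\pi_S$ has infinite statistics.*

*Proof.* **Localization.** Fix $O$. The algebraic tensor product of the algebras $\mathcal A_k(O')$ acts on every $\mathcal H_S$. By the faithfulness just proved, changing $S$ by a finite set does not change the quasi-equivalence class of this action.

Take a unit vector in $\mathcal H_S$ that agrees with the reference vectors in all but finitely many places. For large $l$, replace $\xi_k$ by $\Omega_k$ in all places $k>l$. The new vector lies in $\mathcal H_{S\cap[1,l]}$, so its state is normal in the vacuum representation. The norm distance between the two states is at most the tail of the series (2). The original state is therefore normal in the vacuum representation too.

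The opposite replacement takes vectors of $\mathcal H_\emptyset$ to $\mathcal H_{S\cap(l,\infty)}$, and proves normality in the other direction. So the actions on $\mathcal H_S$ and $\mathcal H_\emptyset$ are quasi-equivalent. We obtain a faithful normal representation of $\mathcal A(O')$ on $\mathcal H_S$.

Every double cone lies in the causal complement of another. Thus we obtain compatible normal representations of all the local algebras, and hence a representation $\pi_S$ of the quasi-local algebra.

In both $\pi_S$ and the vacuum representation, the commutant of $\mathcal A(O')$ contains a unital copy of $\mathcal A(O)$, so it is properly infinite. Quasi-equivalent representations on separable spaces with properly infinite commutants are unitarily equivalent. This proves the DHR criterion.

**Irreducibility.** A tensor product of irreducible representations is irreducible. The restriction of $\pi_S$ to $\mathcal A_k$ determines whether $k\in S$.

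**Translations.** On the $k$-th factor use $e^{-im_kx^0}U_k(x)$ if $k\in S$, and $U_k(x)$ otherwise. By the choice of $f_k$,
$$\|(e^{-im_kx^0}U_k(x)-1)\xi_k\|\le2^{-k}(|x^0|+|\mathbf x|).$$
The finite products therefore converge strongly, uniformly for $x$ in compact sets, to a continuous unitary representation. It implements the translations on each $\mathcal A_k$, and by local normality on $\mathcal A$.

In the massless model every finite product has spectrum in the closed forward cone. In the massive model every finite product has positive Hamiltonian, since the energy on $\mathcal H_k^1$ is at least $m_k$. Both properties pass to the limit.

**Statistics.** Let $S$ be infinite. Fix $n$ and choose $k\in S$ with $N_k\ge n$. Write $\mathcal A$ as the tensor product of $\mathcal A_k$ and the net formed by the other factors. The argument above applies to that net too. So $\pi_S$ corresponds to a tensor product $\rho_k\otimes\rho$ of localized transportable endomorphisms.

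Charge transporters for this product can be taken to be tensor products. Hence
$$\varepsilon^{(n)}_{\rho_k\otimes\rho}=\varepsilon^{(n)}_{\rho_k}\otimes\varepsilon^{(n)}_\rho .$$
The first factor contains the regular representation of $S_n$, on the span of the permutations of $e_1\otimes\dots\otimes e_n$. The tensor product therefore contains it too. Thus both the trivial and the sign representation occur for every $n$. By (F2) the statistics is infinite. $\square$

**Remark 3.3.** For infinite $S$, the sector $\pi_S$ is not Lorentz covariant. If it were, the equivalence criterion for pure product states would give $|\langle f_k,U_k(\Lambda)f_k\rangle|\to1$ along $S$, for every Lorentz transformation $\Lambda$. A weak limit point of the velocity distributions of the $f_k$ would then be a Lorentz invariant probability measure on the closed unit ball. No such measure exists.

## 4. Nuclearity, uniformly in the multiplicities

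**Lemma 4.1.** *Let $t\ge0$ be a trace class operator on $\mathfrak h$ with $\|t\|<1$. For every $N$, the trace of $\Gamma(t\otimes1)$ on $\Gamma(\mathfrak h\otimes\mathbb C^N)^{O(N)}$ is at most*
$$\exp\frac{(\operatorname{Tr}t)^2}{1-\|t\|^2}.$$

*Proof.* Choose an eigenbasis of $t$, with eigenvalues $t_a$. Fock space is a completion of the polynomials in vector variables $z_a\in\mathbb C^N$. The operator $\Gamma(t\otimes1)$ acts by $z_a\mapsto t_az_a$.

By the first fundamental theorem of invariant theory, the $O(N)$ invariants of each multidegree are spanned by monomials in the products $z_a\cdot z_b$. The trace is thus at most $\prod_{a\le b}(1-t_at_b)^{-1}$. Now use $-\log(1-x)\le x/(1-x)$. $\square$

It suffices to prove (1) for the double cone $O$ over a ball of radius $R$ centred at the origin. Constants below may depend on $R$, but not on $k$, $N_k$ or $\beta\in(0,1]$.

### 4.1 The massless model

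The conformal Hamiltonian $L_0$ on $\mathfrak h_k$ has as eigenvalues the integers $n>k$, with multiplicities $2(n^2-k^2)$; see [LMPR19]. For $0<s\le1$ this gives
$$\sum_k\operatorname{Tr}_{\mathfrak h_k}e^{-sL_0}\le2\sum_nn^3e^{-sn}\le Cs^{-4}.$$
By Lemma 4.1,
$$\log\operatorname{Tr}_{\mathcal H_\emptyset}e^{-sL_0}\le Cs^{-9}.\tag{3}$$

The Möbius group of the time axis acts on $\mathcal H_\emptyset$. For an interval $I$ of that axis, let $\Delta_I$ be the modular operator of the corresponding double cone. Its modular group is the dilation group of $I$. For $I\Subset\tilde I$ and $0<\lambda<1/4$, [BDL07, §§3–4] proves
$$\|e^{-\tan(2\pi\lambda)|\tilde I|H}\Delta_{\tilde I}^{-\lambda}\|\le1,\qquad
\|\Delta_{\tilde I}^{\lambda}\Delta_I^{-\lambda}\|_1=\operatorname{Tr}e^{-sL_0}.$$
Here $s=2\operatorname{arsinh}(\ell\sin2\pi\lambda)$, and $\ell>0$ depends only on the intervals.

Take $I=(-R,R)$, $\tilde I=2I$ and $\tan2\pi\lambda=\beta/|\tilde I|$. For $A\in\mathcal A(O)$,
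$$e^{-\beta H}A\Omega=(e^{-\beta H}\Delta_{\tilde I}^{-\lambda})(\Delta_{\tilde I}^\lambda\Delta_I^{-\lambda})\,\Delta_I^\lambda A\Omega,
\qquad\|\Delta_I^\lambda A\Omega\|\le\|A\|.$$
Since $s\ge c\beta$, (3) gives (1).

### 4.2 The massive model

Put $\theta=2\pi\lambda=\arctan(\beta/R)$. For mass $m\ge1$, let $p_0=\sqrt{\mathbf p^2+m^2}$, and let $\delta_O$ be the one-particle modular operator of $O$.

**Lemma 4.2.** *The operator $e^{-3\beta p_0}\delta_O^{-\lambda}$ extends to a trace class operator $t_m$ with*
$$\|t_m\|\le e^{-2\beta m},\qquad\|t_m\|_1\le C\beta^{-16}e^{-\beta m}.$$

*Proof.* Let $f\in\operatorname{Dom}\delta_O^\lambda$ and $g=e^{-\beta p_0}f$. Let $W_0=\{\pm x^j>|x^0|\}$ and $a=\mp Re_j$, so that $O\subset W=W_0+a$. Inclusion of the real subspaces gives $\delta_W\le\delta_O$. Operator monotonicity then gives $\|\delta_W^\lambda f\|\le\|\delta_O^\lambda f\|$.

Let $\Lambda(s)$ be the boosts of $W_0$. For real $s$,
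$$U(\Lambda(s))g=U\big(\Lambda(s)(a+i\beta e_0)\big)\,U(\Lambda(s))U(-a)f.$$
For $s=\sigma+i\vartheta$, the imaginary part of $\Lambda(s)(a+i\beta e_0)$ is $(\beta\cos\vartheta\pm R\sin\vartheta)\Lambda(\sigma)e_0$. This lies in the closed forward cone when $|\vartheta|\le\theta$. So the first factor continues analytically as a contraction.

By the Bisognano–Wichmann property, the remaining vector continues across a strip of width $\theta$ to $\delta_{W_0}^\lambda U(-a)f$. Writing $K_j$ for the boost generators, we obtain
$$\|e^{\pm\theta K_j}g\|\le\|\delta_O^\lambda f\|\qquad(j=1,2,3).$$
By the spectral theorem,
$$\|g\|\le\|\delta_O^\lambda f\|,\qquad\|K_j^ng\|\le C\beta^{-8}\|\delta_O^\lambda f\|\quad(0\le n\le8).\tag{4}$$
The first inequality proves the bound on $\|t_m\|$.

Realize the one-particle space as $L^2(d^3p/p_0)$, so that $K_j=\pm ip_0\partial_j$. On $L^2(d^3p)$ consider
$$Q=\sum_{j=1}^3(p_j^2-\partial_j^2)^4.$$
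Its eigenvalues are $\sum_j(2n_j+1)^4$, so $Q^{-1}$ is trace class. Expressing $\partial_j$ through $K_j$ gives
$$Q\,p_0^{-1/2}e^{-2\beta p_0}g=\sum_j\sum_{n\le8}a_{jn}(\mathbf p)\,p_0^{-1/2}K_j^ng.$$
Because $p_0\ge1$ and $\beta\le1$, the coefficients satisfy
$$|a_{jn}|\le Cp_0^8e^{-2\beta p_0}\le C'\beta^{-8}e^{-\beta m}.$$
By (4), $\|Q\,p_0^{-1/2}t_m\|\le C\beta^{-16}e^{-\beta m}$. Multiplication by $p_0^{-1/2}$ is unitary between the two $L^2$ spaces, so the trace bound follows. $\square$

Put $t=\bigoplus_kt_{m_k}\otimes1_{N_k}$. The modular operator $\Delta_O$ of $\mathcal F(O)$ is a second quantization. Hence, for $A\in\mathcal A(O)$,
$$e^{-3\beta H}A\Omega=\Gamma(t)\,\Delta_O^\lambda A\Omega.$$
The vector $\Delta_O^\lambda A\Omega$ is $G$-invariant and has norm at most $\|A\|$. Since $|\Gamma(t)|=\Gamma(|t|)$, Lemmas 4.1 and 4.2 give
$$\log\|\Theta_{3\beta,O}\|_1\le\sum_k\frac{C\beta^{-32}e^{-2\beta k}}{1-e^{-4\beta}}\le C'\beta^{-34}.$$

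This proves (1) for both models. With (F3) and Proposition 3.2, it proves parts (1) and (2) of Theorem A.

## 5. The field net is not split

Let $\tilde{\mathcal F}$ be the Doplicher–Roberts field net of $\mathcal A$, acting on $\tilde{\mathcal H}$ with gauge group $\tilde G$. The sectors $\pi_{\{k\}}$ have finite statistics, so they occur in $\tilde{\mathcal H}$. Let $\tilde\varphi_k$ be the $\tilde G$-average of the vector state of the reference vector in a copy of $\mathcal H_{\{k\}}$. These normal states of $B(\tilde{\mathcal H})$ have mutually orthogonal supports $z_k$.

A $\tilde G$-invariant element $X\in\tilde{\mathcal F}(O)'$ belongs to $\mathcal A(O')$. Indeed, by Haag duality it agrees on the vacuum sector with some $A\in\mathcal A(O')$. Since $\Omega$ separates $\tilde{\mathcal F}(O)'$, we have $X=A$.

Averaging over $\tilde G$ and using (2), we conclude that
$$\|(\tilde\varphi_k-\omega)|_{\tilde{\mathcal F}(O)'}\|\to0,\qquad\|(\tilde\varphi_k-\omega)|_{\tilde{\mathcal F}(\tilde O)}\|\to0\tag{5}$$
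for all double cones $O$ and $\tilde O$.

Suppose that $\tilde{\mathcal F}(O)\subset\mathcal N\subset\tilde{\mathcal F}(\tilde O)$ for a type I factor $\mathcal N$. Choose finite projections $q\in\mathcal N$ and $q'\in\mathcal N'$ with $\omega(q),\omega(q')>0.9$. By (5), $\tilde\varphi_k(qq')>1/2$ for large $k$. But $qq'$ has finite rank on $\tilde{\mathcal H}$, so
$$\tilde\varphi_k(qq')\le\operatorname{Tr}(z_kqq')\to0.$$
This contradiction completes the proof of Theorem A. $\square$

## 6. Proof of Theorem B

Now let $\mathcal F$ be any standard split net on $\mathcal H$. The family of maps $\Psi_{O,\tilde O}$ is Poincaré covariant, and each map commutes with conjugation by $G_{\max}$ [DL84, BDL86]. The group $G_{\max}$ contains $\kappa$ and commutes with the translations. Hence
$$\mathcal C\subset\mathcal C^d\subset\mathcal F^{G_{\max}},\tag{6}$$
which proves the "only if" part.

For the converse, let $\mathcal B\supset\mathcal C$ be an even Haag-dual covariant subsystem. Put
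$$\mathcal R=\mathcal B(\mathbb R^4),\qquad\mathcal M=\mathcal R'.$$
Note that $\kappa\in\mathcal M$. We shall construct a coproduct on $\mathcal M$ and recover the group from it.

Let $e$ be as in (F1), and let $P_\Omega$ project onto $\mathbb C\Omega$. For $X\in\mathcal F(O)$, Haag duality on $e\mathcal H$ gives a unique $E(X)\in\mathcal B(O)$ with $E(X)e=eXe$. This defines compatible normal conditional expectations $E:\mathcal F(O)\to\mathcal B(O)$.

### Step 1. The expectation extends normally to $B(\mathcal H)$

**Lemma 6.1.** *Let $D:B(\mathcal H)\to B(\mathcal H)$ be a normal linear map that vanishes on some $\mathcal F(O)$. Suppose there are operators $V_t$ with $D(Te^{itH})=D(T)V_t$ for all $T$ and $t$. Then $D=0$.*

*Proof.* Take $X,Y\in\mathcal F(O_0)$ with $O_0\Subset O$. For small $t$,
$$D(Xe^{itH}Y)=D(Xe^{itH}Ye^{-itH})V_t=0.$$
The left side extends holomorphically to the upper half-plane, so it vanishes there. Letting $t\to i\infty$ gives $D(XP_\Omega Y)=0$. By the Reeh–Schlieder property, these rank one operators span a $\sigma$-weakly dense subspace. $\square$

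Let $\Psi=\Psi_{O,\tilde O}$ and $V_t=\Psi(e^{itH})$. By hypothesis $V_t\in\mathcal B(\tilde O)$. Since $\Psi$ is a normal representation of $B(\mathcal H)$, there is an isometry $v$ with $\Psi(T)v=vT$ for all $T$. Define
$$\Phi(T)=v^*E(\Psi(T))v.$$
This map is normal, unital and completely positive. It equals $E$ on $\mathcal F(O)$, and it satisfies $\Phi(Te^{itH})=\Phi(T)e^{itH}$.

Any two double cones lie in a third. So Lemma 6.1 shows that $\Phi$ does not depend on $O$, $\tilde O$ or $v$. It therefore equals $E$ on every local algebra.

The local algebras are weakly dense in $B(\mathcal H)$. By normality, $\Phi$ is a conditional expectation of $B(\mathcal H)$ onto $\mathcal R$, with
$$\Phi(T)e=eTe,\qquad\Phi(\kappa T\kappa)=\Phi(T).$$
This has three consequences.

- We have $e^{itH}=\Phi(e^{itH})\in\mathcal R$, so $P_\Omega\in\mathcal R$. Thus $\mathbb C\Omega$ is invariant under $\mathcal M$.
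- The range of a normal conditional expectation on $B(\mathcal H)$ is a direct sum of type I factors [To59]. Hence $\mathcal M\cong\bigoplus_\rho B(\mathcal V_\rho)$.
- Lemma 6.1 applies to $\Phi\Psi-\Psi\Phi$, which therefore vanishes. In particular $\Psi(\mathcal R)\subset\mathcal R$.

### Step 2. $\Phi(\mathcal F(O)')\subset\mathcal F(O)'$

The map $\Phi$ is normal and annihilates odd operators. By duality it suffices to consider an even product $Y=Y_1\cdots Y_n$, where $Y_i\in\mathcal F(O_i)$ and $O_i\subset O'$.

The compression $y=eYe|_{e\mathcal H}$ commutes with $\mathcal B(O)$. So it is the restriction of some $b\in\mathcal B(O')$. We show that $E(Y)=b$, using charge transporters as in [CDR01].

By (F1), for each double cone $Q$ there is a unitary $u_Q:e\mathcal H\to\mathcal H$ intertwining the two actions of $\mathcal B(Q')$. Choose $O_\infty$ spacelike to a double cone containing all the $O_i$. Then
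$$b=u_Oyu_O^*,\qquad E(Y)=u_{O_\infty}yu_{O_\infty}^*.$$

By Haag duality, $u_{Q_1}^*u_{Q_2}$ is the restriction of a local element $z(Q_1,Q_2)$. This element lies in $\mathcal B(Q)$ for every double cone $Q\supset Q_1\cup Q_2$. Since $\Omega$ separates the local algebras,
$$z(Q_1,Q_2)z(Q_2,Q_3)=z(Q_1,Q_3).$$

Each $O_i'$ is connected and contains $O$ and $O_\infty$. We can therefore join these two by a chain of double cones in which consecutive members lie in a common double cone inside $O_i'$. It follows that $z(O_\infty,O)$ commutes with every $Y_i$. Hence $u_{O_\infty}^*u_O$ commutes with $y$, and $E(Y)=b$.

### Step 3. A coproduct on $\mathcal M$

Keep $\Psi=\Psi_{O,\tilde O}$. The projection $p=\Psi(P_\Omega)$ lies in $\mathcal B(\tilde O)$. By (F1), choose an isometry $w\in\mathcal B(\hat O)$ with $ww^*=p$, where $\hat O\Supset\tilde O$. For $\zeta\in\mathcal H$ put
$$s(\zeta)=\Psi(|\zeta\rangle\langle\Omega|)\,w\in\mathcal F(\hat O).$$
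Then $s(\zeta)^*s(\zeta')=\langle\zeta,\zeta'\rangle1$, and $\sum_is(\zeta_i)s(\zeta_i)^*=1$ for an orthonormal basis $(\zeta_i)$. Also $\kappa s(\zeta)\kappa=s(\kappa\zeta)$. So
$$Z:\mathcal H\otimes\mathcal H\to\mathcal H,\qquad Z(\zeta\otimes\chi)=s(\zeta)\chi,$$
is an even unitary, and $Z(T\otimes1)Z^*=\Psi(T)$.

Put $\mathcal N=\Psi(B(\mathcal H))$ and $\Psi'(T)=Z(1\otimes T)Z^*$. Then $\Psi'$ maps $B(\mathcal H)$ onto $\mathcal N'$, and
$$\Psi'(T)p=wTw^*.$$
In particular, multiplication by $p$ is injective on $\mathcal N'$.

The algebra $\mathcal N$ is generated by $\mathcal F(O)$ and $p$. Since $p\in\mathcal R$, Step 2 gives $\Phi(\mathcal N')\subset\mathcal N'$. For $b\in\mathcal R$,
$$\Phi(\Psi'(b))p=\Phi(wbw^*)=wbw^*=\Psi'(b)p.$$
Hence $\Psi'(b)=\Phi(\Psi'(b))\in\mathcal R$.

Both $\Psi$ and $\Psi'$ thus map $\mathcal R$ into itself. Taking commutants, we obtain a normal unital $*$-homomorphism
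$$\gamma:\mathcal M\to\mathcal M\bar\otimes\mathcal M,\qquad\gamma(T)=Z^*TZ.$$

Call a normal unital representation of $\mathcal M$ a *module*, and use $\gamma$ to define tensor products of modules. Each module is graded by $\kappa$, and $\gamma(\kappa)=\kappa\otimes\kappa$. Each is a direct sum of the irreducible modules $\mathcal V_\rho$, all of which occur in $\mathcal H$.

The module $\mathbb C\Omega$ is a unit for this product. On the left, this holds because $Z(\Omega\otimes\,\cdot\,)=w\in\mathcal R$. On the right, consider the isometry $L:\zeta\mapsto s(\zeta)\Omega$. It commutes with $\mathcal F(O)$, and $L\Omega=w\Omega\in e\mathcal H$. By Step 2, $\Phi(L)-L$ is an element of $\mathcal F(O)'$ that annihilates $\Omega$. Hence
$$L\in\mathcal R.\tag{7}$$

### Step 4. Locality makes the product symmetric and associative

Take two choices $s_1,s_2$ of the data in Step 3, localized in spacelike separated regions. Let $\gamma_1,\gamma_2$ be their coproducts. By (7), the isometry
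$$J_{12}(\zeta\otimes\chi)=s_1(\zeta)s_2(\chi)\Omega$$
satisfies $TJ_{12}=J_{12}\gamma_1(T)$ for $T\in\mathcal M$. Graded locality gives $J_{12}=J_{21}\Sigma$, where $\Sigma$ is the graded flip. Therefore
$$\gamma_1(T)=\Sigma\gamma_2(T)\Sigma.$$
Any two choices are spacelike to a third. It follows that $\gamma$ is independent of all choices, and that graded flips are module maps.

Now take three mutually spacelike choices. The isometry
$$J_{123}(\zeta_1\otimes\zeta_2\otimes\zeta_3)=s_1(\zeta_1)s_2(\zeta_2)s_3(\zeta_3)\Omega$$
is a module map from $\mathcal H\otimes(\mathcal H\otimes\mathcal H)$ to $\mathcal H$. By graded locality, $J_{123}=J_{312}\Pi$, where $\Pi$ is the graded permutation moving the last factor to the front. So $\Pi$ is a module automorphism of $\mathcal H\otimes(\mathcal H\otimes\mathcal H)$.

But $\Pi^{-1}$ is also the graded flip from this module to $(\mathcal H\otimes\mathcal H)\otimes\mathcal H$. Composing the two, we see that the identity is a module map between the two bracketings. Thus $\gamma$ is coassociative.

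### Step 5. Finite dimension and conjugates

Call a vector *invariant* if $\mathcal M$ acts on it as it does on $\Omega$. The vector $Z^*\Omega\in\mathcal H\otimes\mathcal H$ is invariant.

Let $z_\rho$ be the minimal central projection of $\mathcal M$ belonging to $\rho$. Since $\Omega$ separates $\mathcal F(\tilde O)$,
$$(z_\rho\otimes1)Z^*\Omega=Z^*\Psi(z_\rho)\Omega\ne0.$$
Hence, for some $\sigma$, there is a nonzero invariant vector $r\in\mathcal V_\rho\otimes\mathcal V_\sigma$. It is even. So it has a Schmidt decomposition $r=\sum_i\lambda_i\,a_i\otimes b_i$, with $\lambda_i>0$, in which $a_i$ and $b_i$ have the same parity $\epsilon_i=\pm1$.

The vector $\bar r=\Sigma r$ is also invariant. Therefore
$$(1\otimes\bar r^*)(r\otimes1)=\sum_i\epsilon_i\lambda_i^2\,|a_i\rangle\langle a_i|$$
is a module endomorphism of $\mathcal V_\rho$. It is compact and nonzero, and by Schur's lemma it is a scalar.

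It follows that $\mathcal V_\rho$ is finite-dimensional and has a single parity. Moreover, the $a_i$ form a basis and the $\lambda_i$ are equal. The same argument applies to $\mathcal V_\sigma$. After normalization, $r$ and its ordinary flip solve the conjugate equations.

Since each irreducible module has a single parity, ordinary flips are module maps as well. The finite-dimensional modules thus form a $C^*$-tensor category of Hilbert spaces with conjugates, whose symmetry is the ordinary flip. By the classical Tannaka–Krein theorem, it is the representation category of the compact group
$$G=\{u\in\mathcal M\text{ unitary}:\ \gamma(u)=u\otimes u,\ u\Omega=\Omega\}.$$
In particular, the $\mathcal V_\rho$ are irreducible and pairwise inequivalent under $G$. Hence $G''=\mathcal M$.

### Step 6. The group acts locally

Let $u\in G$. Since $\gamma$ is independent of the choices, $uZ=Z(u\otimes u)$ for every pair $O\Subset\tilde O$. For $X\in\mathcal F(O)$ this gives
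$$uXu^*=u\Psi_{O,\tilde O}(X)u^*=\Psi_{O,\tilde O}(uXu^*)\in\mathcal F(\tilde O).$$
By continuity of the translations, a wedge algebra $\mathcal F(W)$ is generated by the $\mathcal F(O)$ with $\overline O\subset W$. So $G$ preserves every wedge algebra, and by duality every double cone algebra. Thus $G\subset G_{\max}$.

Finally, $\Phi$ fixes $\mathcal R$ and maps $\mathcal F(O)$ onto $\mathcal B(O)$. Therefore
$$\mathcal F(O)^G=\mathcal F(O)\cap\mathcal R=\mathcal B(O).$$
Taking $\mathcal B=\mathcal C^d$ gives $\mathcal C^d=\mathcal F^G\supset\mathcal F^{G_{\max}}$. Together with (6), this proves Theorem B. $\square$
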